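\documentclass[twoside,11pt]{article}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bh}{\mathbf{h}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Poissonian correlations of order $k^2$ for random polynomials of degree $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the fractional parts of almost every real polynomial of degree $k$ have Poissonian $m$-point correlations for all $m\leq k(k+1)/20$. On average over the coefficients, the correlations are Poissonian for $m\leq k(k+1)/10$ and diverge for $m>(k+1)(k+2)/2$. Hence the largest order at which the averaged correlations are Poissonian is comparable to $k^2$. The main step is a power-saving count of short integer relations between distinct points of the moment curve. It combines decoupling for the cone over that curve with an elimination procedure in the lattice of relations.
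\end{abstract}

\section{Introduction}

This paper concerns the values of a polynomial modulo one, observed at the scale of their mean spacing. We ask how many of the values behave like independent random variables when the coefficients are chosen at random. For a polynomial of degree $k$, the answer turns out to be quadratic in $k$, although there are only $k$ parameters to average over.

We use the usual correlation functions. Given a real sequence $(x_i)_{i\geq1}$, an integer $m\geq2$ and a function $f$ on $\R^{m-1}$, put
\begin{equation*}
R_m(N,f)=\frac1N\sum_{\substack{1\leq i_1,\ldots,i_m\leq N\\ \text{distinct}}}\ \sum_{z\in\Z^{m-1}}f\big(N(x_{i_2}-x_{i_1}+z_1),\ldots,N(x_{i_m}-x_{i_1}+z_{m-1})\big).
\end{equation*}
The sequence has \emph{Poissonian $m$-point correlations} if $R_m(N,f)\to\int f$ as $N\to\infty$ for every $f\in C_c(\R^{m-1})$. If this holds for all $m$, then the normalized gaps between the points $x_1,\ldots,x_N$ modulo one are asymptotically exponentially distributed.

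In the spirit of the Berry--Tabor conjecture \cite{BT}, the values of a generic polynomial of degree at least two are expected to have Poissonian correlations of every order. Pellegrinotti \cite{P} obtained the first four moments for a quadratic model with random coefficients. Rudnick and Sarnak \cite{RS} proved the case $m=2$ for $\alpha i^d$ with $d\geq2$ and almost every $\alpha$, and Hille \cite{H} recently proved it for $\alpha i^2$ whenever $\alpha$ has irrationality exponent less than three. Higher orders are less well understood. Rudnick, Sarnak and Zaharescu \cite{RSZ} treated $\alpha i^2$ along subsequences of $N$, for $\alpha$ with suitable rational approximations. Lutsko, Rome and Technau \cite{LRT} treated $\alpha i^d$ for almost every $\alpha$ when $d$ is large in terms of $m$.

When all coefficients of a polynomial of degree $k$ are random, any $k+1$ of its values are exactly independent modulo one. This yields the Poisson limit on average for $m\leq k+1$, and almost surely in about half of that range. We know of no earlier range growing faster than linearly in $k$. The following theorem gives a quadratic range, and shows that for the averaged correlations this order of growth cannot be improved.

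\begin{theorem}[Correlations of random polynomials]\label{main}
Let $(a_i)_{i\geq 1}$ be distinct integers with $|a_i|\leq(2i)^C$ for some $C\geq1$, and let $(b_i)_{i\geq1}$ be arbitrary real numbers. For $\alpha\in[0,1]^k$, set
\begin{equation*}
x_i=b_i+\alpha_1a_i+\alpha_2a_i^2+\cdots+\alpha_ka_i^k.
\end{equation*}
\begin{enumerate}
\item[(a)] For almost every $\alpha$, the sequence $(x_i)$ has Poissonian $m$-point correlations for all $2\leq m\leq k(k+1)/20$.
\item[(b)] If $2\leq m\leq k(k+1)/10$ and $f\in C_c(\R^{m-1})$, then $\int_{[0,1]^k}R_m(N,f)\,d\alpha\to\int f$.
\item[(c)] Suppose that $a_i=i$, $b_i=0$ and $m>(k+1)(k+2)/2$. If $f\in C_c(\R^{m-1})$ is nonnegative and $f(0)>0$, then $\int_{[0,1]^k}R_m(N,f)\,d\alpha\to\infty$.
\end{enumerate}
\end{theorem}

The limits are taken along all integers $N$. Parts (a) and (b) cover polynomials evaluated at the integers or at the primes. Since $b_i$ is arbitrary, they also cover polynomials of higher degree whose terms of degree greater than $k$ are prescribed. Part (c) is elementary.

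We do not prove the full Poisson conjecture: the theorem makes no almost sure statement about correlations of larger order. Nor do we find the exact threshold for the averaged correlations, since the ranges in (b) and (c) differ by a factor of about five. For the gaps, we obtain the exponential law up to an error which, for fixed $s$, is $\exp(-ck^2\log k)$.

\begin{corollary}[Gaps]\label{gaps}
In the setting of Theorem \ref{main}, suppose that $m=\lfloor k(k+1)/20\rfloor\geq2$. Let $G_N(s)$ be the proportion of $i\leq N$ for which the arc $[x_i,x_i+s/N]\subseteq\R/\Z$ contains no $x_j$ with $j\leq N$ and $j\neq i$. Then for almost every $\alpha$ and every $s>0$,
\begin{equation*}
\limsup_{N\to\infty}|G_N(s)-e^{-s}|\leq\frac{s^{m-1}}{(m-1)!}.
\end{equation*}
\end{corollary}

We deduce Theorem \ref{main} from a counting statement for Vinogradov systems in which the coefficients vary along with the variables.

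\begin{theorem}[Paucity of short relations]\label{count}
Let $B,C\geq1$ and $N\geq2$, and let $\A$ be a set of $N$ integers of absolute value at most $(2N)^C$. Suppose that $m\leq k(k+1)/10$. Then the system
\begin{equation}\label{system}
h_1n_1^r+\cdots+h_mn_m^r=0\qquad(0\leq r\leq k)
\end{equation}
has $O_{k,B,C}(N^{m-1/40})$ solutions in which $n_1,\ldots,n_m$ are distinct elements of $\A$ and $(h_1,\ldots,h_m)$ is a nonzero integer vector with all $|h_j|\leq BN$.
\end{theorem}

For fixed coefficients $h_j=\pm1$, the system \eqref{system} is the one in Vinogradov's mean value theorem. The main conjecture there was proved by Bourgain, Demeter and Guth \cite{BDG} and by Wooley \cite{W}, and the paucity of non-diagonal solutions goes back to Vaughan and Wooley \cite{VW}. Applying the mean value theorem separately to each vector of coefficients gives only $O(N^{3m/2-1+\eps})$ in the setting of Theorem \ref{count}. To get below $N^m$, we use the linearity of \eqref{system} in the coefficients.

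Apart from classical geometry of numbers, the only result we quote is the decoupling theorem of \cite{BDG}. We pass from the curve to the cone by the iteration of Pramanik and Seeger \cite{PS}. Lemma \ref{completion} adapts Rudin's argument \cite{R} that a $\Lambda(p)$ set meets an arithmetic progression in few points. Sorting lattices by the covolumes of their sublattices is a standard device, used for example by Eskin, Margulis and Mozes \cite{EMM}.

We write $e(t)=e^{2\pi it}$, and $|\bh|$ for the largest absolute value of a coordinate of $\bh$. The notation $X\lesssim Y$ means that $X\leq DY$, where $D$ may depend on $k,B,C,\eps$ and on a test function $f$, but not on $N$ or $\A$. Any estimate containing $\eps$ is asserted for every $\eps>0$, and the value of $\eps$ may change between lines.

Section \ref{infrastructure} outlines the argument and states three technical lemmas. Theorem \ref{count} is proved in Section \ref{countproof}, and Theorem \ref{main} and Corollary \ref{gaps} are deduced from it in Section \ref{mainproof}. The technical lemmas are proved in Section \ref{appendix}.

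\section{Infrastructure for proving Theorem \ref{count}}\label{infrastructure}

\subsection{Overview of the argument}

Set
\begin{equation*}
K=\frac{k(k+1)}2,\qquad\gamma(t)=(1,t,\ldots,t^k).
\end{equation*}
For a tuple $\bn=(n_1,\ldots,n_m)$ of distinct integers, the solutions $\bh$ of \eqref{system} form a lattice
\begin{equation*}
\Lambda(\bn)=\Big\{\bh\in\Z^m:\sum_{j=1}^mh_j\gamma(n_j)=0\Big\},
\end{equation*}
whose elements we call \emph{relations}. For a generic tuple in $[1,N]$ with $m\geq k+2$, this lattice has rank $m-k-1$ and covolume about $N^K$. We therefore expect no nonzero relation of size $N$ until $m$ is close to $K+k+1$.

The first observation is that a typical tuple does behave this way for $m\leq K$. Fix all points but one. The remaining point $n$ can take part in a relation of size $M$ only if a multiple of $\gamma(n)$ lies in a fixed generalized arithmetic progression with $O(M^{m-1})$ elements. Such a progression grows by a bounded factor when it is added to itself $K$ times. By decoupling, the $K$-fold sums of $T$ points on distinct rays of the cone over $\gamma$ take nearly $T^K$ values. So there are at most about $M^{(m-1)/K}$ choices for $n$.

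This does not yet bound the number of solutions, because the exceptional tuples are counted with large weights. If $\Lambda(\bn)$ has a sublattice of rank $\ell$ and covolume $N^S$, then $\bn$ may contribute $N^{\ell-S}$ solutions. We must show that the proportion of such tuples is smaller than $N^{S-\ell}$ by a power of $N$.

To do so, we take a shortest vector of the sublattice, use it to restrict one point, and pass to the relations that do not involve this point. The rank drops by one and the covolume does not increase. At rank $i$ we thus have a relation of size $N^{S/i}$, and if it involves $s$ points then the point being restricted has about $N^{Ss/(iK)}$ possible values. Using only $s\leq m$, the sum of these exponents over $i$ would contain a harmonic sum, and we would lose a factor $\log k$ in the range of $m$.

We avoid this loss with a stopping rule. If a short relation involves more than $4i$ points, then the mean value theorem applied to that one relation already saves more than the remaining $i$ steps could, so we stop. Otherwise $s\leq4i$, and the exponent is at most $4S/K$, independently of $i$. The same rule supplies the power saving when $S$ is very small.

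\subsection{Notation}

From now until the end of Section \ref{countproof}, $\A$ is a set as in Theorem \ref{count}, and $\A^m_*$ is the set of $m$-tuples of distinct elements of $\A$. The \emph{support} of $\bh\in\Z^m$ is $\{j:h_j\neq0\}$. Any $k+1$ of the vectors $\gamma(n)$ with distinct $n$ are linearly independent, by the Vandermonde determinant. Hence
\begin{equation}\label{support}
\text{every nonzero }\bh\in\Lambda(\bn)\text{ has support of size at least }k+2\qquad(\bn\in\A^m_*).
\end{equation}
For a subgroup $\Delta\subseteq\Z^m$, we write $d(\Delta)$ for its Euclidean covolume in its real span, with $d(\{0\})=1$.

\subsection{Technical lemmas}

The first lemma extends Vinogradov's mean value theorem to points with arbitrary radial positions on the cone. It is essential that $h_n$ may depend on $n$.

\begin{lemma}[Mean values on the cone]\label{cone}
Let $X\geq2$ and $A\subseteq\Z\cap[-X,X]$. For each $n\in A$, let $h_n$ be an integer with $1\leq h_n\leq X$. Then
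\begin{equation*}
\int_{[0,1]^{k+1}}\Big|\sum_{n\in A}e\big(h_n\gamma(n)\cdot y\big)\Big|^{2K}dy\lesssim X^\eps(\#A)^K.
\end{equation*}
\end{lemma}

The second collects the facts we need about lattices. Its implicit constants depend only on $m$.

\begin{lemma}[Lattice estimates]\label{lattice}
Let $\Delta\subseteq\Z^m$ be a subgroup of rank $\ell\geq1$.
\begin{enumerate}
\item[(a)] There is a nonzero $\bh\in\Delta$ with $|\bh|\lesssim d(\Delta)^{1/\ell}$.
\item[(b)] If the coordinate $h_j$ is not identically zero on $\Delta$, then $\Delta'=\{\bh\in\Delta:h_j=0\}$ has rank $\ell-1$, and $d(\Delta')\leq d(\Delta)$.
\item[(c)] If $\Delta$ contains $\ell$ linearly independent vectors with $|\bh|\leq H$, then
\begin{equation*}
1\leq d(\Delta)\lesssim H^\ell\qquad\text{and}\qquad\#\{\bh\in\Delta:|\bh|\leq H\}\lesssim H^\ell/d(\Delta).
\end{equation*}
\end{enumerate}
\end{lemma}

The third is used only in Section \ref{mainproof}. We call a function \emph{band-limited} if it is Schwartz and its Fourier transform has compact support.

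\begin{lemma}[Band-limited approximation]\label{sandwich}
For every real $g\in C_c(\R^{m-1})$ and $\delta>0$, there are real band-limited functions $f^-\leq g\leq f^+$ with $\int(f^+-f^-)\leq\delta$.
\end{lemma}

\section{Proof of Theorem \ref{count}}\label{countproof}

\subsection{Two bounds for a single relation}

We first restrict one point of a relation in terms of the others.

\begin{lemma}[Completion lemma]\label{completion}
Let $1\leq s\leq K$, let $n_1,\ldots,n_s$ be integers, and let $1\leq M\lesssim N^{2K}$. Let $A$ be the set of $n\in\A$ for which
\begin{equation*}
h\gamma(n)=h_1\gamma(n_1)+\cdots+h_s\gamma(n_s)
\end{equation*}
has a solution in integers with $0<|h|\leq M$ and all $|h_j|\leq M$. Then $\#A\lesssim N^\eps M^{s/K}$, uniformly in $n_1,\ldots,n_s$.
\end{lemma}

\begin{proof}
For each $n\in A$ fix one solution, and write $h_n$ for its value of $h$. After changing signs, we may assume that $h_n>0$. For $\xi\in\Z^{k+1}$, let $\nu(\xi)$ be the number of $(p_1,\ldots,p_K)\in A^K$ with $\sum_{i}h_{p_i}\gamma(p_i)=\xi$. Then $\sum_\xi\nu(\xi)=(\#A)^K$. By orthogonality and Lemma \ref{cone}, applied with $X$ equal to a fixed power of $2N$,
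\begin{equation*}
\sum_\xi\nu(\xi)^2\lesssim N^\eps(\#A)^K.
\end{equation*}
Every $\xi$ with $\nu(\xi)\neq0$ has the form $\sum_{j\leq s}g_j\gamma(n_j)$ with integers $|g_j|\leq KM$. There are at most $(2KM+1)^s$ such $\xi$. The Cauchy--Schwarz inequality now gives $(\#A)^{2K}\lesssim M^sN^\eps(\#A)^K$, which is the claim.
\end{proof}

A relation with small coefficients restricts a fixed proportion of the points in its support.

\begin{lemma}[Relations with large support]\label{long}
Let $1\leq s\leq2K$ and $M\geq1$. The number of $(n_1,\ldots,n_s)\in\A^s$ that satisfy $\sum_jh_j\gamma(n_j)=0$ for some integers with $0<|h_j|\leq M$ for all $j$ is $\lesssim M^sN^{s/2+\eps}$.
\end{lemma}

\begin{proof}
Put $F(y)=\sum_{n\in\A}e(\gamma(n)\cdot y)$. Multiplication by a nonzero integer preserves Haar measure on $\R^{k+1}/\Z^{k+1}$. By H\"older's inequality and Lemma \ref{cone}, the number of tuples corresponding to a fixed choice of the $h_j$ is therefore
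\begin{equation*}
\int_{[0,1]^{k+1}}\prod_{j=1}^sF(h_jy)\,dy\leq\|F\|_s^s\leq\|F\|_{2K}^s\lesssim N^{s/2+\eps}.
\end{equation*}
There are at most $(2M)^s$ choices of the $h_j$.
\end{proof}

\subsection{Sublattices of small covolume}

\begin{proposition}[Sublattice count]\label{sublattice}
Let $m\leq K/5$, $1\leq\ell\leq m$ and $0\leq S\leq2m$. The number of $\bn\in\A^m_*$ for which $\Lambda(\bn)$ has a subgroup of rank $\ell$ and covolume at most $N^S$ is
\begin{equation*}
\lesssim N^{m-\ell+S-\frac1{32}+\eps},
\end{equation*}
uniformly in $S$.
\end{proposition}

\begin{proof}
We may assume that some such $\bn$ exists. Then $m\geq k+2$ by \eqref{support}, and $\ell\leq m-k-1$. Together with $m\leq K/5$, this forces $k\geq3$. We put
\begin{equation*}
\beta=\frac{m-\ell}K\in\Big(0,\frac15\Big].
\end{equation*}

\medskip\noindent\emph{Step 1: Elimination.} Let $\bn$ be one of the tuples being counted, and let $\Delta_\ell\subseteq\Lambda(\bn)$ be a subgroup as in the statement. Suppose that $\Delta_i$ has been constructed for some $1\leq i\leq\ell$, with rank $i$ and covolume at most $N^S$. By Lemma \ref{lattice}(a), we may choose a nonzero $\bh^{(i)}\in\Delta_i$ with
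\begin{equation}\label{size}
|\bh^{(i)}|\lesssim N^{S/i}.
\end{equation}
Let $T_i$ be the support of $\bh^{(i)}$. Choose $j_i\in T_i$, and define
\begin{equation*}
\Delta_{i-1}=\{\bh\in\Delta_i:h_{j_i}=0\}.
\end{equation*}
By Lemma \ref{lattice}(b), $\Delta_{i-1}$ has rank $i-1$ and covolume at most $N^S$, so the construction continues down to $i=1$.

The vector $\bh^{(i)}$ vanishes in the positions $j_{i+1},\ldots,j_\ell$. It follows that the indices $j_i$ are distinct, and that
\begin{equation}\label{triangular}
T_i\cap\{j_{i+1},\ldots,j_\ell\}=\emptyset,\qquad\#T_i\leq m-\ell+i=\beta K+i.
\end{equation}
There are $O(1)$ possibilities for the data $(T_i,j_i)_{1\leq i\leq\ell}$. We fix one of them and count the tuples that give rise to it.

\medskip\noindent\emph{Step 2: The stopping index.} Let $i_0$ be the largest $i\in\{1,\ldots,\ell\}$ satisfying
\begin{equation}\label{stop}
i\geq4S\qquad\text{and}\qquad\#T_i\geq4i+1,
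\end{equation}
and put $i_0=0$ if there is none. If $S\leq\frac14$, then $i=1$ satisfies \eqref{stop}, because $\#T_1\geq k+2\geq5$ by \eqref{support}. Thus
\begin{equation}\label{smallS}
S\leq\tfrac14\quad\text{implies}\quad i_0\geq1.
\end{equation}

We begin by choosing the $m-\ell+i_0$ points $n_j$ with $j\notin\{j_i:i>i_0\}$. If $i_0=0$, there are at most $N^{m-\ell}$ choices.

Suppose that $i_0\geq1$, and write $s=\#T_{i_0}$. By \eqref{triangular}, the points indexed by $T_{i_0}$ are among those now being chosen. By \eqref{size} and \eqref{stop}, they satisfy a relation whose coefficients are all nonzero and are $O(N^{1/4})$. By Lemma \ref{long}, they can be chosen in
\begin{equation*}
\lesssim N^{\frac{3s}4+\eps}\leq N^{s-i_0-\frac14+\eps}
\end{equation*}
ways. Allowing $N$ values for each of the other $m-\ell+i_0-s$ points, we get $O(N^{m-\ell-\frac14+\eps})$ choices in this case.

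\medskip\noindent\emph{Step 3: The remaining points.} We now choose $n_{j_i}$ for $i=i_0+1,\ldots,\ell$, in this order. When we reach $i$, all the other points indexed by $T_i$ have been chosen, by \eqref{triangular}. The relation $\bh^{(i)}$ has a nonzero coefficient at $j_i$. So Lemma \ref{completion}, the bound \eqref{size} and the trivial bound $\#\A=N$ leave $O(N^{e_i+\eps})$ choices for $n_{j_i}$, where
\begin{equation*}
e_i=\min\Big(1,\frac{S\,\#T_i}{iK}\Big).
\end{equation*}
If $i>i_0$ and $i\geq4S$, then $\#T_i\leq4i$ by the maximality of $i_0$, and so $e_i\leq4S/K$. If $i<4S$, then \eqref{triangular} gives $e_i\leq S/K+\min(1,\beta S/i)$. Since $\min(1,\beta S/x)$ is nonincreasing in $x$, we obtain
\begin{equation*}
\sum_{i=i_0+1}^\ell e_i\leq\frac{4\ell S}K+\int_0^{4S}\min\Big(1,\frac{\beta S}x\Big)dx=S\Big(\frac{4\ell}K+\beta+\beta\log\frac4\beta\Big).
\end{equation*}
The function $\beta+\beta\log(4/\beta)-4\beta$ on $(0,\infty)$ has maximum value $4e^{-4}$, attained at $\beta=4e^{-4}$. As $\ell/K+\beta=m/K\leq\frac15$, it follows that
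\begin{equation*}
\sum_{i=i_0+1}^\ell e_i\leq S\Big(\frac45+4e^{-4}\Big)\leq\frac{7S}8.
\end{equation*}

Steps 2 and 3 together bound the number of tuples by $O(N^{m-\ell+7S/8+\eps})$, with a further factor $N^{-1/4}$ when $i_0\geq1$. If $S>\frac14$, then $7S/8\leq S-\frac1{32}$. If $S\leq\frac14$, the further factor is present by \eqref{smallS}. In both cases the proposition follows.
\end{proof}

\subsection{Summation over covolumes}

\begin{proof}[Proof of Theorem \ref{count}]
We may assume that $N$ is large. Put $H=BN$, and consider $\bn\in\A^m_*$ having a nonzero relation with $|\bh|\leq H$. Let $\Delta(\bn)$ be the subgroup generated by all such relations, and let $\ell\geq1$ be its rank. By Lemma \ref{lattice}(c), there is an integer $u\geq0$ with
\begin{equation*}
2^{u-1}<d(\Delta(\bn))\leq2^u\leq N^{2m},
\end{equation*}
and $\bn$ contributes $O(N^\ell2^{-u})$ solutions. By Proposition \ref{sublattice} with $N^S=2^u$, the number of tuples with given $\ell$ and $u$ is $O(2^uN^{m-\ell-\frac1{32}+\eps})$. Each pair $(\ell,u)$ therefore accounts for $O(N^{m-\frac1{32}+\eps})$ solutions. There are $O(\log N)$ such pairs, and $\frac1{32}>\frac1{40}$.
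\end{proof}

\begin{remark}
For every $m\leq K$, Lemma \ref{completion} shows that only $O(N^{m-1/K+\eps})$ tuples have a nonzero relation of size $O(N)$. The stronger restriction $m\leq K/5$ is needed only to control the number of relations carried by these exceptional tuples.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{mainproof}

We apply Theorem \ref{count} to $\A=\{a_1,\ldots,a_N\}$. Let $f$ be band-limited on $\R^{m-1}$. For $\bh\in\Z^m$, write $\tilde\bh=(h_2,\ldots,h_m)$. Poisson summation in $z$ gives
\begin{equation*}
R_m(N,f)=\frac1{N^m}\sum_{\substack{1\leq i_1,\ldots,i_m\leq N\\ \text{distinct}}}\ \sum_{\substack{\bh\in\Z^m\\ h_1+\cdots+h_m=0}}\hat f(\tilde\bh/N)\,e(h_1x_{i_1}+\cdots+h_mx_{i_m}).
\end{equation*}
Only vectors with $|\bh|\leq BN$ occur, where $B\geq1$ depends on $f$ and $m$. The terms with $\bh=0$ contribute $\int f+O(1/N)$. Let $E_N(\alpha)$ be the sum of the other terms.

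\begin{proposition}[Mean and variance]\label{moments}
For band-limited $f$, we have
\begin{align*}
\Big|\int_{[0,1]^k}E_N\,d\alpha\Big|&\lesssim N^{-1/40}\qquad\text{if }m\leq K/5,\\
\int_{[0,1]^k}|E_N|^2\,d\alpha&\lesssim N^{-1/40}\qquad\text{if }2m\leq K/5.
\end{align*}
\end{proposition}

\begin{proof}
Write $n_j=a_{i_j}$. The integral of $e(\sum_jh_jx_{i_j})$ over $\alpha$ vanishes unless $\sum_jh_jn_j^r=0$ for $1\leq r\leq k$, and in that case it has modulus one. Since also $\sum_jh_j=0$, the first bound follows from Theorem \ref{count}.

In the same way, $\int|E_N|^2\,d\alpha\lesssim N^{-2m}W$, where $W$ counts quadruples $(\bn,\bn',\bh,\bh')$ with the following properties. The tuples $\bn,\bn'$ lie in $\A^m_*$, the vectors $\bh,\bh'$ are nonzero of size at most $BN$, and
\begin{equation}\label{pair}
\sum_jh_j=\sum_jh_j'=0,\qquad\sum_jh_j\gamma(n_j)=\sum_jh_j'\gamma(n_j').
\end{equation}
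Fix the set of pairs $(j,j')$ with $n_j=n'_{j'}$. There are $O(1)$ possibilities for this set; let $v$ be its cardinality. List the distinct values occurring in $\bn$ and $\bn'$ as a tuple $\mathbf p\in\A_*^{2m-v}$. Collecting terms in the last equation of \eqref{pair} gives a relation $\mathbf g\in\Lambda(\mathbf p)$ with $|\mathbf g|\leq2BN$.

If $v=0$, then $\mathbf g=(\bh,-\bh')$ is nonzero. Theorem \ref{count}, with $2m$ in place of $m$, bounds the contribution to $W$ by $O(N^{2m-1/40})$.

If $v\geq1$, then Theorem \ref{count} shows that there are $O(N^{2m-v})$ pairs $(\mathbf p,\mathbf g)$, including those with $\mathbf g=0$. Fix such a pair. The entries of $\bh$ in the unshared positions are determined by $\mathbf g$. The remaining $v$ entries have a prescribed sum, so they can be chosen in $O(N^{v-1})$ ways. Then $\bh'$ is determined by $\bh$ and $\mathbf g$. The contribution to $W$ is thus $O(N^{2m-1})$.
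\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to consider real test functions. Note that $R_m(N,f)$ is linear and monotone in $f$.

(b) For band-limited $f$, this is the first bound of Proposition \ref{moments}. Lemma \ref{sandwich} extends it to $C_c(\R^{m-1})$.

(a) Fix $m$ with $2m\leq K/5$, and put $N_j=j^{80}$. For band-limited $f$, Proposition \ref{moments} shows that $\sum_j\int|E_{N_j}|^2\,d\alpha<\infty$. Hence $R_m(N_j,f)\to\int f$ for almost every $\alpha$. By Lemma \ref{sandwich}, the same holds for each fixed $f\in C_c(\R^{m-1})$. Vague convergence of positive measures can be tested on a countable family of functions. So, outside a single null set of $\alpha$, we have $R_m(N_j,f)\to\int f$ for all $f\in C_c(\R^{m-1})$.

Fix $\alpha$ outside this null set, and let $f\in C_c(\R^{m-1})$ be nonnegative. For $0<\delta<\frac12$, define
\begin{equation*}
f_\delta^-(y)=\min_{|t-1|\leq\delta}f(ty),\qquad f_\delta^+(y)=\max_{|t-1|\leq\delta}f(ty).
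\end{equation*}
These functions belong to $C_c(\R^{m-1})$, and their integrals tend to $\int f$ as $\delta\to0$. Since $N_{j+1}/N_j\to1$, for all large $j$ and all $N_j\leq N\leq N_{j+1}$ we have
\begin{equation*}
\frac{N_j}NR_m(N_j,f_\delta^-)\leq R_m(N,f)\leq\frac{N_{j+1}}NR_m(N_{j+1},f_\delta^+).
\end{equation*}
Letting $N\to\infty$ and then $\delta\to0$ gives $R_m(N,f)\to\int f$. The general case follows by linearity.

(c) Choose $0<\delta<1$ such that $f\geq\delta$ on $[-\delta,\delta]^{m-1}$. Suppose that $0\leq\alpha_r\leq\delta/(kN^{r+1})$ for $1\leq r\leq k$. Then $0\leq x_i\leq\delta/N$ for every $i\leq N$, and so $R_m(N,f)\geq\delta(N-1)\cdots(N-m+1)$. These $\alpha$ form a set of measure $(\delta/k)^kN^{-K-k}$. For large $N$, the average of $R_m(N,f)$ is therefore at least a positive constant times $N^{m-K-k-1}$. Finally, $K+k+1=(k+1)(k+2)/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gaps}]
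Take $\alpha$ as in Theorem \ref{main}(a), and let $N>s$. Let $Y_i$ be the number of $j\leq N$ with $j\neq i$ and $x_j\in[x_i,x_i+s/N]$ modulo one. For $1\leq r\leq m-1$,
\begin{equation*}
\frac1N\sum_{i\leq N}\binom{Y_i}r=\frac1{r!}R_{r+1}\big(N,1_{[0,s]^r}\big)\longrightarrow\frac{s^r}{r!},
\end{equation*}
because the boundary of the cube has measure zero. By the Bonferroni inequalities, the indicator of $\{Y_i=0\}$ lies between any two consecutive partial sums of $\sum_r(-1)^r\binom{Y_i}r$. Hence every limit point of $G_N(s)$ lies between the partial sums of $\sum_r(-s)^r/r!$ ending at $r=m-2$ and at $r=m-1$. By Taylor's theorem, so does $e^{-s}$. These two sums differ by $s^{m-1}/(m-1)!$.
\end{proof}

\section{Appendix: Proofs of the technical lemmas}\label{appendix}

We use decoupling for the moment curve in the following form. A short proof is given in \cite{GLYZ}.

\begin{theorem}[Bourgain--Demeter--Guth \cite{BDG}]\label{bdg}
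Let $\sigma^{-1}$ be a positive integer, and divide $[0,1]$ into intervals $J$ of length $\sigma$. For each $J$, let $F_J$ be a Schwartz function on $\R^k$ whose Fourier transform is supported in the $\sigma^k$-neighborhood of $\{(t,t^2,\ldots,t^k):t\in J\}$. Then for every $\eta>0$,
\begin{equation*}
\Big\|\sum_JF_J\Big\|_{L^{2K}(\R^k)}\leq C_{k,\eta}\,\sigma^{-\eta}\Big(\sum_J\|F_J\|_{L^{2K}(\R^k)}^2\Big)^{1/2}.
\end{equation*}
\end{theorem}

\begin{proof}[Proof of Lemma \ref{cone}]
For a finite exponential sum $F$ on $\R^{k+1}$ with real frequencies, let $\|F\|^{2K}$ be the mean value of $|F|^{2K}$. This is the constant coefficient of the exponential sum $|F|^{2K}$, so it does not change when an invertible linear map is applied to the frequencies. For integer frequencies it equals the integral over $[0,1]^{k+1}$.

Theorem \ref{bdg} holds with the norm $\|\cdot\|$ for exponential sums $F_J$ on $\R^{k+1}$, provided that the last $k$ coordinates of each frequency of $F_J$ lie within $\sigma^k/2$ of the arc over $J$. To see this, multiply each $F_J(y)$ by $\psi(y/R)$, where $\psi$ is a nonzero band-limited function and $R$ is large. Apply Theorem \ref{bdg} with the first coordinate of $y$ fixed, integrate in that coordinate using Minkowski's inequality, normalize, and let $R\to\infty$.

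Fix $0<\eta<1$, and put $\sigma^{-1}=\lceil X^\eta\rceil$. Divide $A$ into $O(\sigma^{-k}\log X)$ classes, on each of which
\begin{equation*}
h_*\leq h_n\leq h_*\Big(1+\frac{\sigma^k}{2k}\Big)
\end{equation*}
for some $h_*>0$. Let $A'$ be one class. For a half-open interval $I\subseteq\R$, set
\begin{equation*}
F_I(y)=\sum_{n\in A'\cap I}e\big(h_n\gamma(n)\cdot y\big).
\end{equation*}
An affine change of the variable $t$ acts on $\gamma(t)$ by an invertible linear map. We apply the change that sends $I$ to $[0,1)$, and then divide by $h_*$. The frequencies of $F_I$ become $\lambda_n\gamma(t_n)$, where $t_n\in[0,1)$ is the image of $n$ and $|\lambda_n-1|\leq\sigma^k/(2k)$. Their last $k$ coordinates lie within $\sigma^k/2$ of $(t_n,\ldots,t_n^k)$. Hence
\begin{equation*}
\|F_I\|\leq C_{k,\eta}\,\sigma^{-\eta}\Big(\sum_{I'}\|F_{I'}\|^2\Big)^{1/2},
\end{equation*}
where $I'$ runs over the partition of $I$ into $\sigma^{-1}$ half-open intervals of equal length.

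Start from $I=[-X,X+1)$ and iterate this inequality $r=\lceil3/\eta\rceil$ times. The final intervals have length at most $(2X+1)X^{-3}<1$, so each contains at most one element of $A'$. Since $\sigma^{-1}\leq2X^\eta$ and $\eta r\leq4$, the sum over $A'$ has norm $O_{k,\eta}(X^{4\eta}(\#A')^{1/2})$. Summing over the classes, we find that the sum over $A$ has norm $O_{k,\eta}(X^{(k+5)\eta}(\#A)^{1/2})$. It remains to take $\eta$ small in terms of $\eps$ and $k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lattice}]
(a) This is Minkowski's convex body theorem, applied to a Euclidean ball in the span of $\Delta$.

(b) The map $\bh\mapsto h_j$ sends $\Delta$ onto $g\Z$ for some integer $g\geq1$, and its kernel is $\Delta'$. Choose $\mathbf w\in\Delta$ with $w_j=g$. Then $\Delta=\Delta'\oplus\Z\mathbf w$, so $d(\Delta)$ is $d(\Delta')$ times the distance from $\mathbf w$ to the span of $\Delta'$. That span lies in the hyperplane $\{h_j=0\}$, so the distance is at least $g\geq1$.

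(c) The number $d(\Delta)^2$ is the Gram determinant of an integral basis, and hence is a positive integer. Let $\Pi$ be the parallelepiped spanned by the $\ell$ given vectors. Its translates by $\Delta$ cover the span of $\Delta$, so $\Pi$ contains a measurable fundamental domain for $\Delta$. The translates of this domain by the vectors $\bh\in\Delta$ with $|\bh|\leq H$ are disjoint, and they lie in an $\ell$-dimensional ball of radius $O(H)$. Comparing volumes gives the bound on their number. Since there is at least one such vector, it also gives $d(\Delta)\lesssim H^\ell$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sandwich}]
Let $\psi$ be a nonzero band-limited function. It is real analytic, and hence nonzero almost everywhere. So $\Psi=|\psi|^2*|\psi|^2$ is band-limited and strictly positive, and we may normalize it to have integral one. The function $g/\Psi$ is continuous with compact support. Convolving it with a sufficiently concentrated dilate of $\Psi$, again of integral one, produces a real band-limited function $u$ with $\|u-g/\Psi\|_\infty\leq\delta/2$. The functions $f^\pm=(u\pm\delta/2)\Psi$ have the required properties.
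\end{proof}

\end{document}
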